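\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\CM}{\mathcal M}
\newcommand{\FC}{\mathfrak C}
\newcommand{\haar}{\mathfrak h_K}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{clm*}{Claim}

\title[Dividing and invariant measures]{Dividing and invariant measures\\ on tame flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
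\subjclass[2020]{Primary 37B05, Secondary 03C45, 03C66, 43A07}
\keywords{Tame flows, dividing, invariant measures, f-generic types, continuous logic}

\begin{document}

\begin{abstract}
Let $(X,G)$ be a tame flow. A continuous function $f\geqslant0$ on $X$
\emph{divides} if some sequence of its translates tends to zero pointwise.
Such a function is null for every invariant measure. We prove a converse:
no nonzero function divides if and only if the supports of the invariant
measures have dense union. The measures are obtained by showing that the Haar
decompression of Hoffmann and Krupi\'nski becomes invariant when evaluated at
a generic point.

It follows that $X$ carries an invariant probability measure whenever the
maximum of two dividing functions always divides. For an arbitrary tame flow,
transfinite deletion of dividing open sets leaves exactly the closure of the
union of the supports. This solves Stonestrom's problem of extending his
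amenability criterion from NIP groups to tame flows.

We also prove the analogue of his theorem for groups in continuous NIP
theories. Examples show that tameness is needed, and that one f-generic point
does not make a general tame flow amenable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Dividing and its guiding principle}
Fix a discrete group $G$. By a flow we mean an action of $G$ by homeomorphisms
on a nonempty compact Hausdorff space $X$. The flow is \emph{amenable} if some
regular Borel probability measure on $X$ is invariant.

The simplest way to see that a set is null for all invariant measures is to
exhibit an infinite sequence of its translates, no $k$ of which have a common
point. Such a set is said to \emph{$G$-divide}. Stonestrom \cite{Sto} proved
that a group definable in an NIP theory has an amenable space of global types
as soon as the union of two $G$-dividing definable sets always $G$-divides.
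This answered \cite[Question~3.18]{CS18}.

The flow in his theorem is tame. In the discussion following
\cite[Theorem~1.2]{Sto}, he poses the problem of defining dividing for
arbitrary continuous functions on a general tame flow, and of using it to
study the existence of invariant measures. He singles out groups in continuous
NIP theories as a case where the analogue of his theorem is expected. His
proof uses forking and Morley sequences in a saturated model, and a general
flow has neither.

We solve this problem. Say that a continuous function $f\geqslant0$
\emph{divides} if $f\circ g_n\to0$ pointwise for some sequence $(g_n)$ in $G$.
For characteristic functions of definable sets in NIP theories this is exactly
$G$-dividing (Lemma~\ref{lem:uniform}). Call a point \emph{f-generic} if every
dividing function vanishes at it. A tame flow then has three closed invariant
subsets
$$A(X)\subseteq F(X)\subseteq W(X).$$
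Here $A(X)$ is the closure of the union of the supports of the invariant
measures, $F(X)$ is the set of f-generic points, and $W(X)$ is the closure of
the union of the minimal subflows.

Our guiding principle is due to Hoffmann and Krupi\'nski \cite{HK26a}: the
invariant measures of a tame flow come from the Haar measure of an Ellis group
$K=u\CM$ in the enveloping semigroup $E(X,G)$. They turn this Haar measure into
a measure $\mu_K$ on $E(X,G)$, its \emph{Haar decompression}. They also show
that limits in $E(X,G)$ pass through integrals. From this they deduce that if
the minimal left ideal $\CM$ already has an invariant measure, then that
measure is $\mu_K$ and $K$ is dense in $\CM$.

We run this argument in the opposite direction, starting with no invariant
measure. If nothing divides, the idempotent $u$ has dense range. For a
countable group and a metrizable flow, $u$ then fixes the whole orbit of a
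generic point $x$. This lets us approximate $gu$, for any $g\in G$, by
elements of $K$ on the orbit closure of $x$. Invariance of Haar measure under
$K$ thereby becomes invariance of $(\ev_x)_*\mu_K$ under $G$.

\subsection*{Main results}
The first theorem makes no assumption of minimality, metrizability or
countability.

\begin{theorem*}[Theorem~\ref{thm:main}]
For a tame flow $(X,G)$, the following are equivalent:
\begin{enumerate}[(i)]
\item no nonzero function divides;
\item every element of $E(X,G)$ has dense range;
\item every nonempty open set has positive measure for some invariant
probability measure.
\end{enumerate}
\end{theorem*}

It yields the extension of Stonestrom's criterion, together with a description
of the invariant measures' supports in every tame flow.

\begin{theorem*}[Theorems~\ref{thm:ideal} and~\ref{thm:derivative}]
Let $(X,G)$ be tame. Then
$$\text{the dividing functions are closed under }\max
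\quad\Longleftrightarrow\quad A(X)=W(X).$$
In this case $X$ is amenable, and the dividing functions are precisely the
nonnegative continuous functions which are null for all invariant measures.
In general, the transfinite sequence
$X\supseteq F(X)\supseteq F(F(X))\supseteq\cdots$ stabilizes at $A(X)$.
\end{theorem*}

For minimal tame flows and for tame enveloping semigroups, one f-generic point
is enough for amenability (Corollary~\ref{cor:minimal-ellis}). For actions on
sets, Stonestrom's criterion needs only finite VC-dimension, with no ambient
theory (Corollary~\ref{cor:boolean}). Finally, we confirm his expectation
about continuous logic.

\begin{theorem*}[Theorem~\ref{thm:continuous}]
Let $G$ be a definable group in a continuous NIP theory, and let $M$ be a small
model. The following are equivalent: $G$ is definably amenable; some global
type is $G^{00}_M$-invariant; some global type is f-generic; the dividing
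definable predicates are closed under $\max$.
\end{theorem*}

\subsection*{Examples}
The last theorem does not carry over word for word to all tame flows.
Appendix~\ref{sec:A1} gives an amenable tame flow whose dividing functions are
not closed under $\max$. Appendix~\ref{sec:A2} gives a metrizable tame flow
with an f-generic point and no invariant measure, so the iteration of $F$
cannot be stopped after one step. Appendix~\ref{sec:A3} shows that the main
theorem fails without tameness, even for minimal metrizable flows.

\subsection*{Model-theoretic motivation}
The theory of definably amenable NIP groups was developed in
\cite{HPP08,HP11,CS18}. Hrushovski and Pillay \cite{HP11} constructed an
invariant measure from a \emph{strongly} f-generic type and the Haar measure of
$G/G^{00}$. Carmona and Onshuus \cite{CO} proved the corresponding result in
continuous logic. The passage from strongly f-generic to f-generic types is
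the content of \cite{Sto}, which is the closest earlier work. Our argument
gives a different proof of it. Outside NIP, even a global type with bounded
orbit need not give an invariant measure \cite{Che26}.

On the dynamical side, minimal metrizable tame flows are described by Glasner's
structure theorem \cite{Gla18}, and amenable tame flows are studied in
\cite{HK26a,HK26b}. Our first theorem can be viewed as a topological
counterpart of the Hajian--Kakutani theorem on weakly wandering sets
\cite{HaKa64}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the results we quote.
Section~\ref{sec:dividing} compares several forms of dividing.
Section~\ref{sec:invariance} proves the main theorem, first for metrizable
flows and then in general. Section~\ref{sec:criteria} derives the amenability
criteria, and Section~\ref{sec:model} treats continuous logic. The examples
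are in Appendix~\ref{sec:A}.

\section{Preliminaries}\label{sec:prelim}
Groups are discrete, functions are real-valued, and measures on compact spaces
are regular Borel probability measures. We write $C(X)_+$ for the nonnegative
continuous functions and $\Prob(X)$ for the weak-$*$ compact space of measures.

\subsection{Flows and Ellis semigroups}\label{subsec:flows}
For the following standard material see \cite{Aus88}. The enveloping semigroup
$E=E(X,G)$ is the closure of the image of $G$ in $X^X$. The maps
$p\mapsto pq$ and $\ev_x:p\mapsto px$ are continuous, and $Ex=\overline{Gx}$.
The enveloping semigroup of a subflow consists of the restrictions of the
elements of $E$. We let $E$ act coordinatewise on $X^n$.

Throughout, $\CM$ is a minimal left ideal of $E$, $u\in\CM$ is an idempotent,
and $K=u\CM$. Then $Eu=\CM$, and $K$ is a group with identity $u$. The set $uX$
is the set of fixed points of $u$. If $z\in X^n$ is fixed by $u$, then
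$\overline{Gz}=\CM z$ is a minimal flow. In particular, $uX\subseteq W(X)$.

A \emph{countable reduct} of $(X,G)$ is a pair $\alpha=(H,\mathcal A)$, where
$H\leqslant G$ is countable and $\mathcal A$ is a separable closed unital
$H$-invariant subalgebra of $C(X)$. By Gelfand duality,
$\mathcal A=C(X_\alpha)$ for a metrizable factor $X_\alpha$ of the $H$-flow
$X$. Every measure on $X_\alpha$ lifts to $X$, by the Hahn--Banach theorem. We
order countable reducts by inclusion in both coordinates. Every countable
family of them has an upper bound.

\subsection{Tameness and Haar decompression}
A flow is \emph{tame} if, for every $f\in C(X)$ and every sequence $(g_n)$ in
$G$, the sequence $(f\circ g_n)$ has a pointwise convergent subsequence. This
is equivalent to the definition by fragmented maps used in \cite{HK26a}; see
\cite{GM12,GM18}. Tameness passes to subgroups, subflows and factors, and also
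to the flow $(E,G)$ \cite[Lemma~2.2]{HK26a}.

Given $r<s$, functions $f_1,\ldots,f_N$ on $X$ are \emph{$(r,s)$-independent}
if for every $I\subseteq\{1,\ldots,N\}$ some point $x$ satisfies
$f_j(x)\geqslant s$ for $j\in I$ and $f_j(x)\leqslant r$ for $j\notin I$. A
flow is \emph{null} if, for every $f\in C(X)$ and all $r<s$, the
$(r,s)$-independent families of translates of $f$ have bounded size. Null flows
are tame by Rosenthal's dichotomy; see \cite{KL07}.

\begin{fact}[\cite{GM12,BFT78}]\label{fact:baire}
Let $(X,G)$ be tame and metrizable.
\begin{enumerate}[(1)]
\item Every $p\in E$ is of Baire class one. Thus $p$ is Borel, and its
restriction to a closed set $Y$ is continuous at a comeager set of points
of $Y$.
\item For $f\in C(X)$, every function in the pointwise closure of
$\{f\circ g:g\in G\}$ is the pointwise limit of a sequence from this set.
\end{enumerate}
\end{fact}

The next two facts are the tools that we take from \cite{HK26a}. The first
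rests on the injectivity theorem of \cite{GM13}. The compact group structure in
the second rests on \cite{CGK26,BZ}.

\begin{fact}[{\cite[Fact~2.3 and Lemma~4.3]{HK26a}}]\label{fact:integral}
Let $(X,G)$ be tame, $\nu\in\Prob(X)$ and $f\in C(X)$. Then $f\circ p$ is
$\nu$-measurable for every $p\in E$, and the function
$$E\ni p\longmapsto\int_X f\circ p\,d\nu$$
is continuous.
\end{fact}

\begin{fact}[{\cite[Lemma~3.3, Corollary~3.5 and Lemma~3.7]{HK26a}}]
\label{fact:haar}
Let $(X,G)$ be tame. In its $\tau$-topology, $K$ is a compact Hausdorff
topological group. The restriction to $K$ of each $\Phi\in C(E)$ is measurable
for the completed normalized Haar measure $\haar$. There is a unique
$\mu_K\in\Prob(E)$, the Haar decompression, such that
$$\int_E\Phi\,d\mu_K=\int_K\Phi\,d\haar\qquad(\Phi\in C(E)).$$
\end{fact}

\section{Dividing functions}\label{sec:dividing}

\begin{definition}
A function $f\in C(X)_+$ \emph{divides} if there is a sequence $(g_n)$ in $G$
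such that $f(g_nx)\to0$ for every $x\in X$. A point $x$ is \emph{f-generic} if
$f(x)=0$ for every dividing $f$. The set of f-generic points is denoted by
$F(X)$.
\end{definition}

In a tame flow, the definition has both an algebraic and a uniform version.

\begin{lemma}\label{lem:forms}
Let $(X,G)$ be tame and $f\in C(X)_+$. The following are equivalent:
\begin{enumerate}[(a)]
\item $f$ divides;
\item $f\circ p=0$ for some $p\in E$;
\item for every $\varepsilon>0$ there are $g_1,\ldots,g_n\in G$ such that
$\frac1n\sum_{i\leqslant n}f\circ g_i<\varepsilon$ on $X$.
\end{enumerate}
The implication from \textup{(a)} to \textup{(b)} holds in every flow.
\end{lemma}

\begin{proof}
If $f\circ g_n\to0$ pointwise, then any cluster point $p$ of $(g_n)$ in $E$
satisfies (b).

Assume (b), and let $(g_i)$ be a net in $G$ converging to $p$. By
Fact~\ref{fact:integral}, $\int f\circ g_i\,d\nu\to0$ for every
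$\nu\in\Prob(X)$. Thus $0$ is in the weak closure of $\{f\circ g:g\in G\}$ in
$C(X)$, and hence in the norm closure of its convex hull. Taking rational
coefficients and allowing repetitions gives (c).

Assume (c), and let $H$ be the countable group generated by witnesses for
$\varepsilon=1/m$, $m\geqslant1$. Given $x_1,\ldots,x_r\in X$ and $m$, one of
the witnesses $g$ for $1/m$ satisfies $\sum_jf(gx_j)<r/m$. So $0$ is in the
pointwise closure of $\{f\circ h:h\in H\}$. Now (a) follows from
Fact~\ref{fact:baire}(2), applied to a countable reduct $(H,\mathcal A)$ with
$f\in\mathcal A$.
\end{proof}

In a null flow we recover the definition used in model theory. The proof is a
standard Ramsey argument.

\begin{lemma}\label{lem:uniform}
Let $(X,G)$ be null and $f\in C(X)_+$. Then $f$ divides if and only if for
every $\varepsilon>0$ there are $k$ and a sequence $(g_n)$ in $G$ such that no
$x\in X$ satisfies $f(g_nx)\geqslant\varepsilon$ for $k$ distinct values
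of $n$.
\end{lemma}

\begin{proof}
The stated condition gives
$\frac1m\sum_{n\leqslant m}f\circ g_n\leqslant\varepsilon+k\|f\|/m$ for all
$m$, so it implies Lemma~\ref{lem:forms}(c).

Conversely, let $f\circ g_n\to0$ pointwise. Choose $k$ such that no $k$
translates of $f$ are $(\varepsilon/2,\varepsilon)$-independent. Say that a
word $\sigma\in\{0,1\}^m$ is \emph{realized} at $n_1<\cdots<n_m$ if some $x$
has $f(g_{n_j}x)\geqslant\varepsilon$ when $\sigma_j=1$ and
$f(g_{n_j}x)\leqslant\varepsilon/2$ when $\sigma_j=0$. By Ramsey's theorem, we
may pass to a subsequence on which each word of length at most $k$ is realized
either at all increasing tuples or at none.

We claim that if a concatenation $\sigma\tau$ of length less than $k$ is
realized, then so is $\sigma0\tau$. Put $a=|\sigma|$ and $b=|\tau|$. For
$m\geqslant a$, let $x_m$ realize $\sigma\tau$ at $1,\ldots,a,m+1,\ldots,m+b$.
Let $x$ be a cluster point of $(x_m)$, and choose $j>a$ with
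$f(g_jx)<\varepsilon/2$. Then $f(g_jx_m)<\varepsilon/2$ for some
$m\geqslant j$. This $x_m$ realizes $\sigma0\tau$, proving the claim.

If $1^k$ were realized, so would be $1^m$ for each $m\leqslant k$. Inserting
zeros, we would realize every word of length $k$ at $1,\ldots,k$, contrary to
the choice of $k$. Thus $1^k$ is not realized, as required.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $(X,G)$ be tame.
\begin{enumerate}[(1)]
\item $F(X)=\bigcap_{p\in E}\overline{pX}$. In particular, $F(X)$ is closed
and invariant.
\item $A(X)\subseteq F(X)\subseteq W(X)$.
\item A continuous equivariant map $\pi:X\to Y$ sends $F(X)$ into $F(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:forms}, $f\in C(X)_+$ divides exactly when it vanishes on
some $\overline{pX}$. The formula follows by Urysohn's lemma, and invariance
follows from $g\overline{pX}=\overline{gpX}$.

(2) If $f\circ g_n\to0$ pointwise and $\mu$ is invariant, then
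$\int f\,d\mu=\int f\circ g_n\,d\mu\to0$. So $f$ vanishes on $\supp(\mu)$. For
the second inclusion, use $F(X)\subseteq\overline{uX}\subseteq W(X)$.

(3) If $f\in C(Y)_+$ divides, then so does $f\circ\pi$.
\end{proof}

\section{Invariance of Haar decompressions at generic points}
\label{sec:invariance}
We now construct invariant measures in flows where nothing divides. Baire
category handles the metrizable case, and countable reducts then give the
general one.

\subsection{Metrizable flows}
In this subsection $(X,G)$ is tame and metrizable. For $x\in X$, put
$$\nu_x:=(\ev_x)_*\mu_K\in\Prob(X).$$
We write $\overline K$ for the closure of $K$ in $E$.

\begin{lemma}\label{lem:K-invariant}
Let $x\in X$.
\begin{enumerate}[(1)]
\item $\int\varphi\,d\nu_x=\int_K\varphi(kx)\,d\haar(k)$ for every bounded
Borel function $\varphi$ on $X$.
\item $\int f\circ p\,d\nu_x=\int f\,d\nu_x$ for all $f\in C(X)$ and
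$p\in\overline K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Continuous functions generate the Borel $\sigma$-algebra of $X$. So, by
Fact~\ref{fact:haar}, the map $k\mapsto kx$ is $\haar$-measurable. The image of
$\haar$ under this map is a Borel measure on a compact metrizable space, and it
agrees with $\nu_x$ on $C(X)$. Hence it equals $\nu_x$.

(2) Let $k_0\in K$. The function $f\circ k_0$ is Borel by
Fact~\ref{fact:baire}(1). By (1) and the invariance of Haar measure,
$$\int f\circ k_0\,d\nu_x=\int_Kf(k_0kx)\,d\haar(k)
=\int_Kf(kx)\,d\haar(k)=\int f\,d\nu_x.$$
Fact~\ref{fact:integral} extends this equality from $K$ to $\overline K$.
\end{proof}

\begin{lemma}\label{lem:comeager}
If $Y\subseteq X$ is a subflow and $uY$ is dense in $Y$, then $uY$ is comeager
in $Y$.
\end{lemma}

\begin{proof}
The map $u|_Y$ is the identity on the dense set $uY$, so it fixes each of its
points of continuity. These form a comeager set by Fact~\ref{fact:baire}(1).
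\end{proof}

\begin{proposition}\label{prop:invariant}
Let $x\in uX$ and $Y:=\overline{Gx}$. If $uY$ is dense in $Y$, then $\nu_x$ is
$G$-invariant and $\supp(\nu_x)=Y$.
\end{proposition}

\begin{proof}
The flow $Y$ is minimal. Fix $g\in G$.

\begin{clm*}
There is $p\in\overline K$ such that $py=guy$ for every $y\in Y$.
\end{clm*}

By compactness of $\overline K$, it is enough to treat a finite tuple
$\bar y\in Y^n$. Put $Z:=\overline{Gu\bar y}=\CM u\bar y$. This is a minimal
subflow of $Y^n$, and $uZ=K\bar y$.

Let $\pi_i:Z\to Y$ be a coordinate projection. It is onto, since $Y$ is
minimal. If $C\subseteq Y$ is closed and nowhere dense, then so is
$\pi_i^{-1}[C]$. Indeed, otherwise finitely many translates of
$\pi_i^{-1}[C]$ would cover the minimal flow $Z$, and finitely many translates
of $C$ would cover $Y$. Thus preimages of comeager sets under $\pi_i$ are
comeager. By Lemma~\ref{lem:comeager}, the set
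$$uZ=\bigcap_{i\leqslant n}\pi_i^{-1}[uY]$$
is comeager, and hence dense, in $Z$. Therefore
$gu\bar y\in Z=\overline{K\bar y}=\overline K\bar y$, which proves the claim.

For $k\in K$ we have $kx\in Y$ and $uk=k$, so $gkx=gukx=pkx$. By both parts of
Lemma~\ref{lem:K-invariant}, every $f\in C(X)$ satisfies
$$\int f\circ g\,d\nu_x=\int_Kf(gkx)\,d\haar(k)=\int_Kf(pkx)\,d\haar(k)
=\int f\circ p\,d\nu_x=\int f\,d\nu_x.$$
So $\nu_x$ is invariant. Its support is a subflow of the minimal flow $Y$, and
thus equals $Y$.
\end{proof}

\begin{cor}\label{cor:countable}
Assume that $G$ is countable and $uX$ is dense in $X$. Then, for a comeager set
of $x\in X$, the measure $\nu_x$ is invariant and $x\in\supp(\nu_x)$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:comeager}, the set $\bigcap_{g\in G}g^{-1}[uX]$ is comeager.
If $x$ belongs to it and $Y=\overline{Gx}$, then $Gx\subseteq uY$.
Proposition~\ref{prop:invariant} applies.
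\end{proof}

\subsection{Arbitrary tame flows}
As in \cite[Sections~4 and~5]{HK26a}, we pass to countable subgroups and
metrizable factors. Here the limit measure must also give positive mass to a
prescribed function. This will follow because countable families of reducts
have upper bounds.

\begin{theorem}\label{thm:main}
For a tame flow $(X,G)$, the following are equivalent:
\begin{enumerate}[(i)]
\item no nonzero function divides, that is, $F(X)=X$;
\item every element of $E(X,G)$ has dense range;
\item every nonempty open set has positive measure for some invariant measure,
that is, $A(X)=X$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:generic}, (i) and (ii) are equivalent and follow from (iii).

Assume (i), and let $f\in C(X)_+$ be nonzero. We must find an invariant measure
$\mu$ with $\int f\,d\mu>0$. For a countable reduct $\alpha=(H,\mathcal A)$
with $f\in\mathcal A$, put
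$$P_\alpha:=\Bigl\{\mu\in\Prob(X):\int a\circ h\,d\mu=\int a\,d\mu
\text{ for all }a\in\mathcal A,\ h\in H\Bigr\}.$$
This set is compact, and it decreases as $\alpha$ increases.

The flow $(X_\alpha,H)$ is tame and metrizable. No nonzero function divides in
it, since such a function would also divide in $(X,G)$. Hence every element of
$E(X_\alpha,H)$ has dense range. By Corollary~\ref{cor:countable}, the open set
$\{f>0\}\subseteq X_\alpha$ meets the support of an $H$-invariant measure.
Lifting this measure to $X$, we see that $P_\alpha\neq\varnothing$ and
$$m_\alpha:=\max_{\mu\in P_\alpha}\int f\,d\mu>0.$$

Put $m:=\inf_\alpha m_\alpha$, and choose reducts $\alpha_n$ with
$m_{\alpha_n}\to m$. If $\beta$ is an upper bound of the $\alpha_n$, then
$m_\beta\leqslant m$. So $m=m_\beta>0$. The sets
$$\Bigl\{\mu\in P_\alpha:\int f\,d\mu\geqslant m\Bigr\}$$
are nonempty, compact and downward directed, so they have a common element
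$\mu$. Any $g\in G$ and $a\in C(X)$ belong to some reduct of the above form.
Thus $\mu$ is $G$-invariant, and $\int f\,d\mu\geqslant m>0$.
\end{proof}

\section{Criteria for amenability}\label{sec:criteria}

\subsection{The ideal of dividing functions}

\begin{theorem}\label{thm:ideal}
For a tame flow $(X,G)$, the following are equivalent:
\begin{enumerate}[(i)]
\item if $f$ and $f'$ divide, then $\max(f,f')$ divides;
\item every minimal subflow contains an f-generic point, that is,
$F(X)=W(X)$;
\item $A(X)=W(X)$;
\item $f\in C(X)_+$ divides if and only if $\int f\,d\mu=0$ for every invariant
measure $\mu$.
\end{enumerate}
When these conditions hold, $(X,G)$ is amenable.
\end{theorem}

\begin{proof}
The two forms of (ii) agree because $F(X)$ is a closed invariant subset of
$W(X)$.

Assume (i). For a dividing function $f$, the set $E_f:=\{p\in E:f\circ p=0\}$
is closed and nonempty. Since $E_f\cap E_{f'}=E_{\max(f,f')}$, these sets have
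a common element $p$. Then $pX\subseteq F(X)$. If $Y$ is a minimal subflow,
then $pY\subseteq Y\cap F(X)$, which gives (ii).

Assume (ii), and put $W:=W(X)$. For every $q\in E$, the inclusion
$uX\subseteq W$ and Lemma~\ref{lem:generic}(1) give
$$\overline{qW}\supseteq\overline{quX}\supseteq F(X)=W.$$
So every element of the enveloping semigroup of the tame flow $W$ has dense
range. By Theorem~\ref{thm:main}, $W=A(W)\subseteq A(X)$, and (iii) follows.

Assume (iii). A function $f\in C(X)_+$ which is null for all invariant measures
vanishes on $W(X)\supseteq uX$, so it divides by Lemma~\ref{lem:forms}. The
converse is contained in Lemma~\ref{lem:generic}(2). Thus (iv) holds.

Finally, (iv) implies (i) because $\max(f,f')\leqslant f+f'$. Condition (iii)
implies amenability because $W(X)\neq\varnothing$.
\end{proof}

\subsection{The general criterion}
When the dividing functions are not closed under $\max$, we iterate. Put
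$X^{(0)}:=X$ and $X^{(\gamma+1)}:=F(X^{(\gamma)})$, and take intersections at
limit ordinals. Here $F(X^{(\gamma)})$ is computed in the subflow
$X^{(\gamma)}$, and $F(\varnothing):=\varnothing$. This decreasing sequence has
an eventual value $X^{(\infty)}$.

\begin{theorem}\label{thm:derivative}
For every tame flow, $X^{(\infty)}=A(X)$. In particular, a tame flow is
amenable if and only if it has a subflow in which no nonzero function divides.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:generic}(2) and induction, the support of every invariant
measure lies in each $X^{(\gamma)}$. So $A(X)\subseteq X^{(\infty)}$. If
$X^{(\infty)}$ is nonempty, then it is a tame flow equal to its own set of
f-generic points. Theorem~\ref{thm:main} gives
$X^{(\infty)}=A(X^{(\infty)})\subseteq A(X)$. For the last assertion, apply
Theorem~\ref{thm:main} to the given subflow in one direction, and to the
support of an invariant measure in the other.
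\end{proof}

\begin{cor}\label{cor:minimal-ellis}
Let $Y$ be a minimal tame flow, or the enveloping semigroup of a tame flow. The
following are equivalent:
\begin{enumerate}[(i)]
\item $Y$ is amenable;
\item $Y$ has an f-generic point;
\item the dividing functions on $Y$ are closed under $\max$.
\end{enumerate}
\end{cor}

\begin{proof}
Lemma~\ref{lem:generic}(2) shows that (i) implies (ii), and
Theorem~\ref{thm:ideal} shows that (iii) implies (i). Assume (ii). If $Y$ is
minimal, then condition (ii) of Theorem~\ref{thm:ideal} holds. Otherwise let
$p\in F(Y)$, let $Z$ be a minimal subflow of $Y$, and pick $q\in Z$. The map
$r\mapsto rq$ from $Y$ to itself is continuous and equivariant, with values in
$Z$. By Lemma~\ref{lem:generic}(3), $pq\in Z\cap F(Y)$. So that condition holds
in this case too, and Theorem~\ref{thm:ideal} gives (iii).
\end{proof}

The next corollary concerns sets. For the algebra of definable subsets of an
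NIP group, it gives Stonestrom's theorem.

\begin{cor}\label{cor:boolean}
Let $G$ act on a nonempty set $\Omega$, and let $\mathcal B$ be an invariant
Boolean algebra of subsets of $\Omega$. Assume that $\{gD:g\in G\}$ has finite
VC-dimension for each $D\in\mathcal B$, and that the $G$-dividing members of
$\mathcal B$ are closed under finite unions. Then $\mathcal B$ carries an
invariant finitely additive probability measure. Moreover, $D\in\mathcal B$
$G$-divides if and only if it is null for all such measures.
\end{cor}

\begin{proof}
Let $X$ be the Stone space of $\mathcal B$. For $f\in C(X)$ and $r<s$, there is
a clopen set $D$ with $\{f\geqslant s\}\subseteq D\subseteq\{f>r\}$. A family of
finite VC-dimension has finite dual VC-dimension, so $X$ is null. By
Lemma~\ref{lem:uniform}, $D$ $G$-divides if and only if $\mathbf 1_D$ divides.

Let $f$ and $f'$ divide, and let $\varepsilon>0$. Choose clopen sets $D,D'$ for
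them as above, with $r=\varepsilon/2$ and $s=\varepsilon$. Then $\mathbf 1_D$
and $\mathbf 1_{D'}$ divide, and hence so does $\mathbf 1_{D\cup D'}$. Thus the
closed set $\{p\in E:\max(f,f')\circ p\leqslant\varepsilon\}$ is nonempty for
every $\varepsilon>0$. By compactness and Lemma~\ref{lem:forms}, $\max(f,f')$
divides. Now apply Theorem~\ref{thm:ideal}.
\end{proof}

\section{A link to continuous model theory}\label{sec:model}
Let $T$ be a complete continuous theory with monster model $\FC$; see
\cite{BBHU08}. We assume that $T$ is NIP, in the following two equivalent
senses \cite{Ben09}. First, for each definable predicate $\varphi(x,y)$ and all
$r<s$, the $(r,s)$-independent families of instances of $\varphi$ have bounded
size. Second, $\varphi(b,a_n)$ converges for every $b$ and every indiscernible
sequence $(a_n)$.

Let $G=G(\FC)$ be a $\varnothing$-definable group and put $X:=S_G(\FC)$. The
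continuous functions on $X$ are the definable predicates on $G$ with
parameters. The group is \emph{definably amenable} if $(X,G)$ is amenable. For
a small model $M$, put $\Gamma_M:=\Aut(\FC/M)$, and let $G^{00}_M$ be the
smallest subgroup of bounded index which is type-definable over $M$. By NIP,
the flows $(X,G)$ and $(X,\Gamma_M)$ are both null.

The new ingredient in this section is Theorem~\ref{thm:ideal}. The remaining
steps adapt arguments from \cite{CK12,Adl14,HP11,CS18}, and we give them in
full.

\subsection{Invariant types}
A global type is \emph{$M$-invariant} if it is fixed by $\Gamma_M$. It is
\emph{finitely satisfiable} in $M$ if it is a limit of types realized in $M$.
We use the following elementary facts, whose proofs are as in classical logic
\cite[Chapter~2]{Sim15}. Each type over $M$ has a finitely satisfiable global
extension, and such extensions are $M$-invariant. Morley products preserve both
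properties. Morley sequences of an $M$-invariant type are indiscernible, and
they all have the same type over $M$.

We also need left extension. Let $q(y)$ be global and finitely satisfiable in
$M$, and let $r_0(y,z)\in S(M)$ extend $q|_M$. Then $q\cup r_0$ extends to a
global type finitely satisfiable in $M$. Indeed, let $\{\psi<\varepsilon\}$ be
a neighbourhood of $r_0$, with $\psi$ over $M$. Every neighbourhood of $q$
contains some $m\in M$ with $\inf_z\psi(m,z)<\varepsilon$, and then
$\psi(m,m')<\varepsilon$ for some $m'\in M$. A cluster point of these pairs is
the required type.

The next lemma is a continuous version of a consequence of the broom lemma of
Chernikov and Kaplan \cite{CK12}. The induction is Adler's \cite{Adl14}.

\begin{lemma}\label{lem:fixed}
Let $x$ be a finite tuple of variables. Every nonempty closed
$\Gamma_M$-invariant set $Z\subseteq S_x(\FC)$ contains an $M$-invariant type.
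\end{lemma}

\begin{proof}
Write $C(c)$ for a closed subset of $S_x(\FC)$ given by a partial type over
$Mc$, and $C(c')$ for its conjugate when $c'\equiv_Mc$. Call $C(c)$
\emph{negligible} if $\tp(c/M)$ has a finitely satisfiable global extension
whose Morley sequences $(c_j)$ over $M$ satisfy $\bigcap_jC(c_j)=\varnothing$.
By left extension, this property survives adding dummy parameters to $c$.

Every type $p$ which is not $M$-invariant lies in the interior of a negligible
set. To see this, choose a formula $\varphi$ and $a\equiv_Ma'$ with
$\varphi(p,a)\neq\varphi(p,a')$. Let $q$ be a finitely satisfiable global
extension of $\tp(a/M)$, and let $a''\models q|_{Maa'}$. After exchanging $a$
and $a'$ if necessary, $|\varphi(p,a)-\varphi(p,a'')|>\varepsilon$ for some
$\varepsilon>0$. The set
$\{|\varphi(x,a)-\varphi(x,a'')|\geqslant\varepsilon\}$ is negligible, as
witnessed by $q\otimes q$. This is because $\varphi(b,a_n)$ converges along
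every Morley sequence $(a_n)$ of $q$.

\begin{clm*}
Suppose that $Z\subseteq P(b)\cup C_1(c)\cup\cdots\cup C_n(c)$, where $P(b)$ is
closed, each $C_i(c)$ is negligible, and $\tp(b/Mc)$ has an $M$-invariant
global extension $s$. Then $Z\subseteq P(b)$.
\end{clm*}

We argue by induction on $n$, the case $n=0$ being trivial. Let $r$ witness
that $C_n(c)$ is negligible. By compactness, there is a finite Morley sequence
$c_1,\ldots,c_k$ of $r$ over $M$ with $\bigcap_jC_n(c_j)=\varnothing$. Let
$b'\models s|_{Mc_1\ldots c_k}$. Then $b'c_j\equiv_Mbc$ for every $j$. Since
$Z$ is invariant, $Z\subseteq P(b')\cup\bigcup_{i\leqslant n}C_i(c_j)$ for
every $j$. Each point misses some $C_n(c_j)$, so
$$Z\subseteq P(b')\cup\bigcup_{j\leqslant k}\ \bigcup_{i<n}C_i(c_j).$$
For each $j$, the type of $(c_{j+1},\ldots,c_k,b')$ over $Mc_j$ extends to a
Morley product of $s$ and copies of $r$, which is $M$-invariant. So the
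inductive hypothesis removes the sets with $j=1$, then those with $j=2$, and so
on. We obtain $Z\subseteq P(b')$, and hence $Z\subseteq P(b)$. This proves the
claim.

If $Z$ had no $M$-invariant type, it would be covered by finitely many
negligible sets, which we may write with a common parameter $c$. The claim,
with $b$ the empty tuple and $P=\varnothing$, would give $Z=\varnothing$.
\end{proof}

\subsection{Definable amenability}

\begin{theorem}\label{thm:continuous}
Let $G$ be a $\varnothing$-definable group in a continuous NIP theory, and let
$M$ be a small model. The following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is definably amenable;
\item some type in $S_G(\FC)$ is fixed by $G^{00}_M$;
\item some type in $S_G(\FC)$ is f-generic;
\item the dividing definable predicates on $G$ are closed under $\max$.
\end{enumerate}
In this case, a nonnegative definable predicate divides if and only if it is
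null for every invariant measure.
\end{theorem}

\begin{proof}
We first record a consequence of Lemma~\ref{lem:uniform}. Suppose that $f$
divides and is defined over a small model $N$, and let $\varepsilon>0$. The
condition $\sup_{y\in G}\min_{j\leqslant k}f(h_jy)\leqslant\varepsilon$ on
$(h_1,\ldots,h_k)$ is closed and defined over $N$. So Ramsey's theorem and
compactness give the following.
\begin{enumerate}
\item[$(*)$] There is $k$ such that, for every small infinite cardinal
$\lambda$, there is an $N$-indiscernible sequence $(h_i)_{i<\lambda}$ in $G$
for which no $y\in X$ satisfies $f(h_iy)>\varepsilon$ for $k$ distinct $i$.
\end{enumerate}

\emph{\textup{(i)} implies \textup{(ii)}.} Let $I\subseteq X$ be the closed set
of $M$-invariant types. A tuple $\bar y\in X^n$ lifts to a global type in $n$
variables. Applying Lemma~\ref{lem:fixed} to the $\Gamma_M$-orbit closure of
the lift, we see that some element of $E(X,\Gamma_M)$ sends $\bar y$ into
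$I^n$. By compactness, there is $\eta\in E(X,\Gamma_M)$ with
$\eta X\subseteq I$.

Let $\mu$ be a $G$-invariant measure, and let $\sigma_i\to\eta$ with
$\sigma_i\in\Gamma_M$. By Fact~\ref{fact:integral}, the $G$-invariant measures
$(\sigma_i)_*\mu$ converge to a measure $\nu$ satisfying
$\int f\,d\nu=\int f\circ\eta\,d\mu$ for $f\in C(X)$. So $\nu$ is $G$-invariant
and $\supp(\nu)\subseteq I$. Take $p\in\supp(\nu)$. All its translates lie in
$I$, so
$$\sigma(a)p=\sigma(ap)=ap\qquad(a\in G,\ \sigma\in\Gamma_M).$$
Hence the orbit of $p$ has at most $|S_G(M)|$ elements, and the stabilizer of
$p$ contains the set $H:=\{b^{-1}a:a,b\in G,\ a\equiv_Mb\}$. Conversely, let
$gp=p$ and $d\models p|_{Mg}$. Then $gd\equiv_Md$, so $g=(gd)d^{-1}\in H$. Thus
the stabilizer equals $H$. It is type-definable over $M$ and has bounded index,
so it contains $G^{00}_M$.

\emph{\textup{(ii)} implies \textup{(iii)}.} Let $p$ be fixed by $G^{00}_M$.
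Suppose that $f$ divides and $f(p)>\varepsilon>0$. Take $(h_i)_{i<\lambda}$ as
in $(*)$, with $\lambda>[G:G^{00}_M]$. No type occurs $k$ times among the
$h_i^{-1}p$. So the orbit of $p$ has at least $\lambda$ elements, a
contradiction.

\emph{\textup{(iii)} implies \textup{(iv)}.} Let $p$ be f-generic. By
Theorem~\ref{thm:ideal}, it suffices to show that every minimal subflow $Y$
meets $F(X)$. Suppose that $Y$ does not. By compactness and rescaling, there
are dividing functions $f_1,\ldots,f_m$ with $\max_jf_j\geqslant1$ on $Y$. Let
$N$ be a small model over which they are defined. The closed set
$$Z:=\{y\in X:\max_jf_j(gy)\geqslant1\text{ for all }g\in G\}$$
contains $Y$ and is $\Gamma_N$-invariant. By Lemma~\ref{lem:fixed}, it contains
an $N$-invariant type $q$. For $a\in G$, the value $f_j(aq)$ depends only on
$\tp(a/N)$. So there is $j$ such that $f_j(aq)\geqslant1$ for every
$a\models p|_N$.

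Take $k$ and $(h_i)_{i<\omega}$ as in $(*)$, for $f_j$ and $\varepsilon=1/2$.
Put $P:=\{y\in X:y|_N=p|_N\}$. We have $\bigcap_{i<k}h_i^{-1}P=\varnothing$.
Otherwise, saturation would give $a\in G$ with $h_ia\models p|_N$ for all
$i<k$, and then $f_j(h_iaq)\geqslant1$ for all $i<k$.

By compactness, $\bigcap_{i<k}h_i^{-1}U=\varnothing$, where $U\subseteq X$ is
the preimage of some closed neighbourhood of $p|_N$ in $S_G(N)$. By
indiscernibility, any $k$ of the sets $h_i^{-1}U$ have empty intersection.
Choose $f\in C(X)_+$ which vanishes outside $U$ and has $f(p)=1$. Then
$f\circ h_i\to0$ pointwise, which contradicts the f-genericity of $p$.

Finally, Theorem~\ref{thm:ideal} shows that (iv) implies both (i) and the last
assertion.
\end{proof}

Theorem~\ref{thm:ideal} applies to any definable action in an NIP theory.
However, the proof that (iii) implies (iv) uses that $G$ acts on itself, and we
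leave the following open.

\begin{question}
Let $G$ act definably on a definable set $V$ in an NIP theory. If the flow
$S_V(\FC)$ has an f-generic point, must it be amenable?
\end{question}

\appendix
\section{Examples}\label{sec:A}
In all three examples $G$ is the free group on two generators, with word length
$|\cdot|$. Its boundary $B$ is a minimal flow with no invariant measure. Every
sequence in $G$ has a subsequence which converges pointwise on $B$. Indeed, a
sequence of distinct elements has a subsequence converging to a constant away
from one point, and we can refine it to converge at that point as well. So $B$
is tame.

\subsection{Amenability without closure under maxima}\label{sec:A1}
Let $X$ be the disjoint union of $B$ and a fixed point. This flow is tame and
amenable. Since $W(X)=X$ and $A(X)$ is a single point,
Theorem~\ref{thm:ideal} shows that its dividing functions are not closed under
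$\max$.

\subsection{An f-generic point without an invariant measure}\label{sec:A2}

\begin{proposition}
There is a metrizable tame flow which has an f-generic point and is not
amenable.
\end{proposition}

\begin{proof}
Put $Q:=\Prob(B)$ and fix $b_0\in B$. For $n\geqslant1$, choose a finite
quotient $G\to T_n$, $g\mapsto\bar g$, which is injective on the ball of radius
$n$. Let $G$ act diagonally on $T_n\times B$. Define
$\theta:\bigsqcup_n(T_n\times B)\to Q$ on the $n$-th piece by
$$\theta(t,b):=\begin{cases}
\bigl(1-\frac{|g|}n\bigr)\delta_{gb_0}+\frac{|g|}n\,\delta_b
&\text{if }t=\bar g\text{ with }|g|\leqslant n,\\
\delta_b&\text{otherwise.}
\end{cases}$$
If $|s|=1$ and $z=(t,b)\in T_n\times B$, then, in the total variation norm,
\begin{equation}\label{eq:almost}
\|\theta(sz)-s_*\theta(z)\|\leqslant2/n.
\end{equation}
When $t$ or $st$ is the image of an element of length less than $n$, this
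follows from $\bigl||sg|-|g|\bigr|=1$. In the remaining case, both measures
equal $\delta_{sb}$.

Let $L\cup\{\infty\}$ be the one-point compactification of
$L:=\bigsqcup_n(T_n\times B)$, and put
$$X:=\{(z,\theta(z)):z\in L\}\cup(\{\infty\}\times Q)
\subseteq(L\cup\{\infty\})\times Q.$$
This is a compact metrizable space. Define $g(z,\theta(z)):=(gz,\theta(gz))$
and $g(\infty,\nu):=(\infty,g_*\nu)$. By \eqref{eq:almost}, $G$ acts by
homeomorphisms.

Every sequence in $G$ has a subsequence which converges pointwise on $B$ and is
eventually constant in each $T_n$. By dominated convergence, it also converges
pointwise on $Q$, and hence on $X$. So $X$ is tame.

An invariant measure on $X$ would give positive mass to some $T_n\times B$ or
to $\{\infty\}\times Q$. Projection in the first case, and the barycenter in
the second, would give an invariant measure on $B$. So $X$ is not amenable.

Finally, each $p\in E(X,G)$ induces a translation of the finite group $T_n$.
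Hence $pX$ contains a point $(z_n,\theta(z_n))$ with
$z_n\in\{\bar1\}\times B\subseteq T_n\times B$. Since
$\theta(z_n)=\delta_{b_0}$, these points converge to $(\infty,\delta_{b_0})$.
By Lemma~\ref{lem:generic}(1), this point is f-generic.
\end{proof}

\subsection{Necessity of tameness}\label{sec:A3}
We use the theorem of Marks and Unger \cite{MU16}, which extends work of
Dougherty and Foreman \cite{DF94}: a paradoxical action by Borel automorphisms
of a Polish space has a paradoxical decomposition whose pieces have the Baire
property.

\begin{proposition}
There is a minimal metrizable flow which is not amenable and in which no
nonzero function divides.
\end{proposition}

\begin{proof}
Let $Z$ be the profinite completion of $G$. The translation action of $G$ on
$Z$ is free, and therefore paradoxical. Choose a paradoxical decomposition
whose pieces have the Baire property. Let $\mathcal B$ be the countable Boolean
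algebra generated by the translates of these pieces and the clopen subsets of
$Z$, taken modulo meager sets. Its Stone space $X$ is a metrizable flow with no
invariant measure.

The inclusion of the clopen sets in $\mathcal B$ gives a factor map
$\pi:X\to Z$. A nonmeager set with the Baire property is comeager in some
nonempty clopen set. So every nonempty open subset of $X$ contains
$\pi^{-1}[U]$ for some nonempty open $U\subseteq Z$. It follows that a subset
of $X$ with dense image in $Z$ is dense. In particular, $X$ is minimal.

Each $p\in E(X,G)$ induces a translation of $Z$, so $pX$ is dense as well. By
the last assertion of Lemma~\ref{lem:forms}, no nonzero function divides.
\end{proof}

\end{document}
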